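\documentclass[11pt,letterpaper]{amsart}
\usepackage[plainpages=false]{hyperref}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bA}{\mathbf A}
\newcommand{\sExt}{\mathcal Ext}
\DeclareMathOperator{\Ext}{Ext}
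\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Quot}{Quot}
\numberwithin{equation}{section}

\begin{document}
\title[Bubbling with arbitrary singularities]{Bubbling of bundles over surfaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of holomorphic vector bundles of any rank over a surface which degenerate to an arbitrary torsion free sheaf at a point. We prove that finitely many elementary modifications turn any such family into a fertile family, in the sense of X.~Chen, which forms the same singularity. This problem had been treated only for rank two singularities of the type $\cO\oplus\cI$. The bubble can be chosen to be strictly semistable, or to have only singularities of multiplicity one. Under a condition which holds for every $\cO\oplus\cI$, it can be chosen locally free. If the blow-up is allowed a weight, a single vector bundle serves as a bubble for all singularities of given rank and multiplicity. An example shows that the singularity must be allowed to change at the intermediate steps, even for the type $\cO\oplus\cI$.
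\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence of ASD connections with bounded energy on a four manifold can lose energy at finitely many points (\cite{DK, Uhlenbeck}). To find the lost energy, one magnifies the sequence around such a point. A magnification that is too slow has a flat limit, and one that is too fast lets energy escape to infinity. The most informative limits are the non-flat instantons on $\RR^4$ for which nothing escapes. By a theorem of Donaldson (\cite{Donaldson}), framed instantons on $\RR^4$ correspond to holomorphic bundles on $\PP^2$ trivialized along a line. Starting from this, Chen (\cite{Chen25}) proposed an algebraic model of bubbling in rank two. We recall it here for any rank.

Let $B$ be a small ball around the origin of $\CC^3$, with coordinates $x,y,z$, and let $\iota:B_0\to B$ be the inclusion of the slice $z=0$. We work with germs, so $B$ may be shrunk at any time. A \emph{family} is a reflexive sheaf $\cE$ of rank $r\geq 2$ on $B$. It is locally free off the origin, and $\cF=\cE|_{B_0}$ is torsion free. We say that $\cE$ \emph{forms the singularity} $\cF$, and we call the length of $\cF^{**}/\cF$ its \emph{multiplicity}. An \emph{elementary modification} of $\cE$ is a family $\cE'$ given by
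$$
0\to \cE'\to\cE\to\iota_*\cQ\to 0,
$$
where $\cQ$ is a torsion free quotient of $\cF$.

Let $p:\widehat B\to B$ be the blow-up of the origin. Its exceptional divisor $\PP^2$ has coordinates $X,Y,Z$, and meets the strict transform of $B_0$ in the line $\PP^1=(Z=0)$. An \emph{extension} of $\cE$ is a reflexive sheaf $\widehat\cE$ on $\widehat B$ which agrees with $p^*\cE$ off $\PP^2$. The family is \emph{barren} if no extension satisfies
$$
\widehat\cE|_{\PP^1}\cong\cO_{\PP^1}^{\oplus r}.
$$
Otherwise exactly one extension does (Lemma \ref{Unique}), and we put $\cG=\widehat\cE|_{\PP^2}$. If $\cG^{**}$ is trivial, then $\cE$ is a \emph{cone family} with cone $\cG$. If not, $\cE$ is \emph{fertile} with \emph{bubble} $\cG$. Stability always means slope stability.

The basic problem is to modify a given family into a fertile one forming the same singularity. The main theorem of \cite{Chen25}, Theorem 1.3 there, addresses the case $r=2$ and $\cF\cong\cO\oplus\cI$ for an ideal $\cI$, by modifying along the two summands. That method needs the summand $\cO$, and the general case is left open (\cite[Remarks 1.4 and 5.6]{Chen25}). Other singularities do occur, already on the bubbles of such families (\cite[Example 5.3]{Chen25}).

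There are several related results. Chen and Sun (\cite{ChenSun}) construct optimal extensions of any reflexive sheaf, but these need not be trivial on $\PP^1$. In rank two, Markushevich, Tikhomirov and Trautmann (\cite{MTT}) describe limits which are bundles on trees of surfaces, and these can also be nontrivial on the lines of intersection. More recently, Zhou (\cite{Zhou}) showed that Uhlenbeck convergence on a K\"ahler surface takes place inside a flat family with a torsion free limit, and Chen (\cite{Chen26}) studied point bubbling for rank two bundles on threefolds. We know of no existence theorem for fertile families forming a general singularity.

\subsection*{Main results}
Write $\cF\subset\cF^{**}=\cO^{\oplus r}$ and $S=\CC[X,Y]$. The lowest order terms of the sections of $\cF$ span a graded submodule $\gr\cF\subset S^{r}$. We say that $\cF$ \emph{has a gap} if there are a homogeneous vector $v\in S^r\setminus\gr\cF$ and an integer $m\geq 1$ with
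$$
(\gr\cF)_{\deg v+m}=S_m\, v.
$$
Our first theorem solves the problem for every singularity in every rank.

\begin{thm}\label{Main}
Let $\cE$ be a family of rank $r\geq2$ which forms any singularity $\cF$ of multiplicity $k\geq1$. Then finitely many elementary modifications turn $\cE$ into a fertile family which again forms $\cF$. In fact, one can reach a family forming $\cF$ of each of the following kinds.
\begin{enumerate}
\item A cone family whose cone is the subsheaf of $\cO_{\PP^2}^{\oplus r}$ generated by $\gr\cF$.
\item A fertile family whose bubble $\cG$ is strictly semistable and lies in an exact sequence
$$
0\to\cK\to\cG\to\cQ\to0,
$$
where $\cK\subset\cO_{\PP^2}$ and $\cQ\subset\cO_{\PP^2}^{\oplus (r-1)}$ have finite colength and $\cQ$ is singular only at $[0,0,1]$. If $\cO$ is a direct summand of $\cF$, then $\cK=\cO_{\PP^2}$.
\item A fertile family whose bubble has only singularities of multiplicity one, and is locally free if $\cF$ has no gap. If $\cO$ is a direct summand of $\cF$, this bubble is both locally free and strictly semistable.
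\end{enumerate}
In each case the cone or the bubble has $c_2=k$.
\end{thm}

A locally free bubble corresponds to a smooth instanton which carries the whole multiplicity. We can obtain one for every $\cF$ by magnifying the slice at height $z$ by $z^{-w}$ in place of $z^{-1}$. For an integer $w\geq 1$, let $\widehat B_w\subset B\times\PP^2$ be the blow-up of the ideal $(x,y,z^w)$. Its fiber over the origin is again $\PP^2$, and $\widehat B_1=\widehat B$. With this freedom, the bubble can even be chosen independently of the type of the singularity.

\begin{thm}\label{Weighted}
For each $k\geq1$ there is a rank two vector bundle $\cG_k$ on $\PP^2$, trivial on $\PP^1$ and given by an extension of the ideal sheaf $(X^k,Y)$ by $\cO_{\PP^2}$, with the following property. Let $\cE$ be a family of rank $r\geq 2$ which forms any singularity $\cF$ of multiplicity $k$. Then finitely many elementary modifications turn $\cE$ into a family which forms $\cF$ and which has, for some $w\geq 1$, a locally free extension $\widehat\cE$ to $\widehat B_w$ with
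$$
\widehat\cE|_{\PP^2}\cong\cG_k\oplus\cO_{\PP^2}^{\oplus(r-2)}
$$
up to a linear change of the coordinates $X,Y$.
\end{thm}

In both theorems the intermediate families may form other singularities. This cannot be avoided, even for the type $\cO\oplus\cI$.

\begin{thm}\label{Obstruction}
The family $\cE=\cO^{\oplus3}/\cO\cdot(x,\,y^2-z,\,yz)$ forms the singularity $\cO\oplus(x,y^2)$. If a sequence of elementary modifications of $\cE$ keeps this singularity at every step, then all the families in the sequence are barren.
\end{thm}

\begin{rmk}
\begin{itemize}
\item Theorem \ref{Obstruction} shows that part (1) of \cite[Theorem 1.3]{Chen25} does not hold as stated (see Remark \ref{Tangent}). The main conclusion of that theorem, including the shape of the bubble, is true once all elementary modifications are allowed: it is the case $\cF=\cO\oplus\cI$ of Theorem \ref{Main}(2). Our proofs use no results of \cite{Chen25}.
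\item Part (3) gives more even for $\cO\oplus\cI$, since the bubbles in \cite{Chen25} can be singular.
\item It follows from a theorem of Gabber that any two families of the same rank are related by elementary modifications (Proposition \ref{Connect}). Thus the bubbles above are attached to $\cF$, and they are not invariants of the family one starts from. The main work is to construct a fertile family with a prescribed central fiber.
\item We do not know whether every singularity with a gap has a locally free bubble for $w=1$ (Question \ref{Question}).
\end{itemize}
\end{rmk}

In Section \ref{Lifts} we show that every lift of $\gr\cF$ to three variables is realized by a family forming $\cF$. Theorem \ref{Main} is proved in Section \ref{Formation} by choosing suitable lifts, and Theorem \ref{Weighted} in Section \ref{Weights} by a limiting argument in the moduli space of framed sheaves. The last section contains the proof of Theorem \ref{Obstruction} and some examples.

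\section{Bubbles and lifts}\label{Lifts}

In this section we reduce Theorem \ref{Main} to a question on homogeneous matrices. Let $R=\CC\{x,y,z\}$ and $R_0=\CC\{x,y\}$, with maximal ideals $\fn$ and $\fm$. The stalks of $\cE$ and $\cF$ at the origin are written $E$ and $F$. For a torsion free sheaf $\cG$ on a surface, we put
$$
\lambda(\cG)=\operatorname{length}(\cG^{**}/\cG)=\operatorname{length}\sExt^1(\cG,\cO),
$$
where the second equality is local duality.

We will often use the following consequence of the Auslander--Buchsbaum formula. If a map of vector bundles on a complex manifold is injective on fibers outside an analytic set of codimension at least two, then its cokernel is torsion free. If the codimension is at least three, the cokernel is reflexive.

\begin{prop}\label{Connect}
Any family can be turned into any other family of the same rank by finitely many elementary modifications.
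\end{prop}

\begin{proof}
Gabber's theorem (\cite{Gabber}, see also \cite{Swan}) says that if $(R,\fn)$ is a regular local ring of dimension three and $z\in\fn\setminus\fn^2$, then every finitely generated projective $R[1/z]$-module is free. Let $E$ and $E'$ be the stalks of the two families. The ring $R[1/z]$ is regular of dimension two, so the reflexive modules $E[1/z]$ and $E'[1/z]$ are projective. Hence they are free of the same rank. We identify them, and after multiplying by a power of $z$ we have $z^nE\subset E'\subset E$ for some $n$. Put
$$
E_i=E\cap z^{i-n}E',\qquad 0\leq i\leq n.
$$
Then $E_0=E$ and $E_n=E'$. Each $E_i$ is reflexive, as an intersection of two reflexive lattices. Finally, $E_i/E_{i+1}$ embeds in $z^{i-n}E'/z^{i+1-n}E'\cong E'/zE'$, so it is a torsion free $R_0$-module.
\end{proof}

The next lemma is a special case of the uniqueness theorem in \cite{ChenSun}. We include the short argument.

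\begin{lem}\label{Unique}
A family has at most one extension whose restriction to $\PP^2$ is semistable of degree zero. An extension which is trivial on $\PP^1$ has this property.
\end{lem}

\begin{proof}
Write $D$ for the exceptional divisor, and let $\widehat\cE_1,\widehat\cE_2$ be two such extensions. The coherent sheaves $p_*\widehat\cE_i$ have finite colength in $\cE$, so the identification of $\widehat\cE_1$ with $\widehat\cE_2$ is meromorphic along $D$. Let $m$ be the least integer with $\widehat\cE_1\subset\widehat\cE_2(mD)$. The induced map $\widehat\cE_1|_{\PP^2}\to\widehat\cE_2|_{\PP^2}\otimes\cO_{\PP^2}(-m)$ is nonzero, so $m\leq0$. By symmetry $\widehat\cE_1=\widehat\cE_2$.

If an extension is trivial on $\PP^1$, its restriction to $\PP^2$ is locally free near $\PP^1$ and trivial on a general line. Hence it has degree zero and no subsheaf of positive degree.
\end{proof}

Our extensions will come from matrices, as do those in the examples of \cite{Chen25}.

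\begin{lem}\label{Matrix}
Let $\Phi$ be an $(n+r)\times n$ matrix over $R$ which is injective at every point of $B\setminus\{0\}$. Let $a_i,b_j$ be integers such that $\Phi_{ij}$ vanishes to order at least $b_j-a_i$ at the origin. Let $\underline\Phi_{ij}(X,Y,Z)$ be the homogeneous part of $\Phi_{ij}$ of degree $b_j-a_i$, which is zero if $b_j<a_i$. Suppose
$$
\underline\Phi:\bigoplus_j\cO_{\PP^2}(-b_j)\to\bigoplus_i\cO_{\PP^2}(-a_i)
$$
is injective on fibers outside a finite set. Then $\coker\Phi$ is a family, and it has an extension with $\widehat\cE|_{\PP^2}\cong\coker\underline\Phi$.
\end{lem}

\begin{proof}
The function $p^*\Phi_{ij}$ is a section of $\cO_{\widehat B}((a_i-b_j)D)$ whose restriction to $D$ is $\underline\Phi_{ij}$. So $\Phi$ defines a map
$$
\widehat\Phi:\bigoplus_j\cO_{\widehat B}(b_jD)\to\bigoplus_i\cO_{\widehat B}(a_iD)
$$
which restricts to $\underline\Phi$. Both $\Phi$ and $\widehat\Phi$ drop rank at only finitely many points, so their cokernels are reflexive. Take $\widehat\cE=\coker\widehat\Phi$.
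\end{proof}

From now on we fix $F\subset R_0^r$ of colength $k\geq1$, with $r\geq 2$. Put $F^d=F\cap\fm^dR_0^r$, where $\fm^d=R_0$ for $d\leq0$. Then
$$
\gr F=\bigoplus_dF^d/F^{d+1}\subset S^r
$$
also has colength $k$. It has a graded free resolution
\begin{equation}\label{Resolution}
0\to\bigoplus_{j=1}^nS(-b_j)\xrightarrow{A}\bigoplus_{i=1}^{n+r}S(-a_i)\xrightarrow{\pi}\gr F\to0.
\end{equation}
We call any such $A$, minimal or not, a \emph{presentation} of $\gr F$. The sheaf on $\PP^1$ associated to $\gr F$ is $\cO_{\PP^1}^{\oplus r}$, so $A$ is injective at every point of $\PP^1$.

\begin{defi}
A \emph{lift} of $A$ is a matrix $\bA$ over $S[Z]$ such that $\bA_{ij}$ is homogeneous of degree $b_j-a_i$ and $\bA|_{Z=0}=A$. We write
$$
\cG_\bA=\coker\Big(\bigoplus_j\cO_{\PP^2}(-b_j)\xrightarrow{\bA}\bigoplus_i\cO_{\PP^2}(-a_i)\Big).
$$
\end{defi}

For ideals, this is the classical notion of lifting (see \cite{Roitman}).

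\begin{lem}\label{LiftProperties}
The sheaf $\cG_\bA$ is torsion free and trivial on $\PP^1$, and $c_2(\cG_\bA)=k$. In particular, $\cG_\bA^{**}$ is nontrivial if $\lambda(\cG_\bA)<k$. Moreover, $\cG_\bA$ also comes from a lift of the minimal presentation.
\end{lem}

\begin{proof}
The restriction of $\cG_\bA$ to $\PP^1$ is the cokernel of $A$, which is trivial. The degeneracy locus of $\bA$ misses a line and is therefore finite. So $\cG_\bA$ is torsion free.

Let $G$ be the graded $S[Z]$-module presented by $\bA$. Since $A$ is injective, $Z$ is a nonzerodivisor on $G$, and $G/ZG=\gr F$. Thus for large $d$,
$$
\chi(\cG_\bA(d))=\sum_{e\leq d}\dim(\gr F)_e=r\binom{d+2}{2}-k.
$$
By Riemann--Roch, $c_2(\cG_\bA)=k$ and $c_2(\cG_\bA^{**})=k-\lambda(\cG_\bA)$.

Finally, a minimal resolution of $G$ reduces modulo $Z$ to a minimal resolution of $\gr F$. The latter is unique up to graded changes of bases over $S$, and these can be applied over $S[Z]$ as well.
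\end{proof}

To pass from $\gr F$ back to $F$, we use a standard lifting of resolutions which goes back to Robbiano (see \cite{RS}).

\begin{lem}\label{Filtered}
For any presentation $A$ of $\gr F$, there is a matrix $\widetilde A$ over $R_0$ with $\coker\widetilde A\cong F$ and
$$
\widetilde A_{ij}-A_{ij}(x,y)\in\fm^{b_j-a_i+1}.
$$
\end{lem}

\begin{proof}
Filter $P=R_0^{n+r}$ by $P^d=\bigoplus_i\fm^{d-a_i}$. Lift the $i$-th generator in \eqref{Resolution} to an element of $F^{a_i}$. This defines $\widetilde\pi:P\to F$ with $\widetilde\pi(P^d)+F^{d+1}=F^d$. By iteration, $\widetilde\pi(P^d)+F^e=F^d$ for all $e>d$. Since $F^e\subset\fm F^d$ for large $e$, Nakayama's lemma gives $\widetilde\pi(P^d)=F^d$. In particular $\widetilde\pi$ is surjective.

The $j$-th column of $A(x,y)$ is sent into $F^{b_j+1}$. So we can correct it by an element of $P^{b_j+1}$ to get an element of $N=\ker\widetilde\pi$. Let $\widetilde A$ have these corrected columns. The degree $d$ part of an element of $N\cap P^d$ lies in $\ker\pi=\im A$, and therefore
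$$
N\cap P^d\subset\im\widetilde A+(N\cap P^{d+1}).
$$
Hence $N\subset\im\widetilde A+P^d$ for all $d$, and $N=\im\widetilde A$ by Krull's intersection theorem.
\end{proof}

The key point is that $F$ and the bubble are controlled by different terms of one matrix. The former depends on the terms free of $z$, and the latter on the terms of lowest degree. They only have to agree on $A$.

\begin{prop}\label{Realize}
For every lift $\bA$ of a presentation of $\gr F$, there is a family forming $\cF$ which has an extension with $\widehat\cE|_{\PP^2}\cong\cG_\bA$. This family is fertile if $\lambda(\cG_\bA)<k$.
\end{prop}

\begin{proof}
Fix a positive integer $e$ larger than every $b_j-a_i$. For a constant $(n+r)\times n$ matrix $C$, put
$$
\Phi_C=\bA(x,y,z)+\big(\widetilde A-A(x,y)\big)+z^eC.
$$
Then $\Phi_C|_{z=0}=\widetilde A$, and $\underline{\Phi_C}=\bA$ in the notation of Lemma \ref{Matrix}. By Lemmas \ref{Matrix} and \ref{LiftProperties}, it is enough to find $C$ such that $\Phi_C$ is injective at every point of a punctured neighbourhood of the origin.

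This holds on $B_0\setminus\{0\}$ for every $C$, because $\cF$ is locally free of rank $r$ there. For $q\in B\setminus B_0$, the map $C\mapsto\Phi_C(q)$ is an affine isomorphism. Non-injective matrices have codimension $r+1\geq3$. So the analytic set
$$
\{(q,C): q\in B\setminus B_0,\ \Phi_C(q)\text{ is not injective}\}
$$
has dimension at most that of the space of all $C$. By Sard's theorem, applied to its smooth strata, its fiber over almost every $C$ is countable. For such a $C$, the degeneracy locus of $\Phi_C$ is a countable analytic subset of $B$, so the origin is isolated in it.
\end{proof}

\section{Formation of arbitrary singularities}\label{Formation}

In this section we prove Theorem \ref{Main}. By Propositions \ref{Connect} and \ref{Realize}, we only have to find lifts $\bA$ for which $\cG_\bA$ has the stated properties. The equality $c_2=k$ is part of Lemma \ref{LiftProperties}.

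We will use the following fact twice. If $Q\subset S^m$ is a graded submodule of finite colength, the Koszul complex gives
\begin{equation}\label{Socle}
\Tor_1^S(Q,\CC)\cong\Tor_2^S(S^m/Q,\CC)\cong\operatorname{socle}(S^m/Q)(-2).
\end{equation}
So the degrees of the minimal relations of $Q$ are the socle degrees of $S^m/Q$ increased by two.

\subsection{Proof of Parts (1) and (2): cones and strictly semistable bubbles}

For Part (1), take $\bA=A$. Then $\cG_\bA$ is the subsheaf of $\cO_{\PP^2}^{\oplus r}$ generated by $\gr F$. The quotient is supported at $o=[0,0,1]$, so the double dual is trivial.

For Part (2), we first find a rank one submodule which can play the role of the summand $\cO$. Let $d\geq 0$ be the least integer such that
$$
S_d\,e\cap\gr F\neq0
$$
for some nonzero constant vector $e\in\CC^r$, and fix such an $e$. Put
$$
K=\{f\in S: fe\in\gr F\},\qquad Q=\gr F/Ke\subset S^r/Se\cong S^{r-1}.
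$$
The colengths of $K$ and $Q$ add up to $k$, and $K$ has a minimal generator of degree $d$. If $\cO$ is a summand of $\cF$, then $d=0$ and $K=S$.

\begin{lem}\label{Pencil}
The module $Q$ has a minimal relation of degree greater than $d$.
\end{lem}

\begin{proof}
By \eqref{Socle}, it suffices to show that $S^{r-1}/Q$ is nonzero in some degree at least $d-1$. If $d=0$, this module has length $k\geq1$ and we are done.

Suppose $d\geq1$. For $u\in\CC^r$, consider
$$
\mu_u:S_{d-1}\to(S^r/\gr F)_{d-1},\qquad f\mapsto fu.
$$
By the minimality of $d$, the map $\mu_u$ is injective for all $u\neq0$. The cokernel of $\mu_e$ is $(S^{r-1}/Q)_{d-1}$. If this were zero, $\mu_e$ would be invertible. Choose $e'$ independent of $e$ and an eigenvalue $c$ of $\mu_e^{-1}\mu_{e'}$. Then $\mu_{e'-ce}$ is not injective, which is a contradiction.
\end{proof}

\begin{prop}\label{Strict}
There is a lift $\bA$ of a presentation of $\gr F$ such that $\lambda(\cG_\bA)<k$ and $\cG_\bA$ lies in an exact sequence as in Theorem \ref{Main}(2).
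\end{prop}

\begin{proof}
Let $A'$ be a minimal presentation of $K$, with respect to generators $f_1,\dots,f_m$ where $\deg f_1=d$. When $K=S$, the matrix $A'$ has no columns. Let $A''$ be a minimal presentation of $Q$. By Lemma \ref{Pencil}, we may assume that its first column has degree $b>d$. The horseshoe lemma gives a presentation
$$
A=\begin{pmatrix}A'&H\\0&A''\end{pmatrix}
$$
of $\gr F$. Choose $(\alpha,\beta)\in\CC^2$ with $f_1(\alpha,\beta)\neq0$, and then $c\in\CC$ with
\begin{equation}\label{Choice}
cf_1(\alpha,\beta)+\sum_if_i(\alpha,\beta)H_{i1}(0,0)\neq0.
\end{equation}
Let $\mathbf H$ be obtained from $H$ by adding $cZ^{b-d}$ to the entry $H_{11}$. Since $b>d$,
$$
\bA=\begin{pmatrix}A'(X+\alpha Z,Y+\beta Z)&\mathbf H\\0&A''(X,Y)\end{pmatrix}
$$
is a lift of $A$. Its block form gives an exact sequence
$$
0\to\cK\to\cG_\bA\to\cQ\to0.
$$
Here $\cK$ is the ideal sheaf generated by the forms $\mathbf f_i=f_i(X+\alpha Z,Y+\beta Z)$, and $\cQ\subset\cO_{\PP^2}^{\oplus(r-1)}$ is generated by $Q$. The sheaf $\cQ$ is singular only at $o$, and $\lambda(\cK)+\lambda(\cQ)=k$. Dualizing gives
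$$
\cG_\bA^*\to\cK^*\xrightarrow{\partial}\sExt^1(\cQ,\cO)\to\sExt^1(\cG_\bA,\cO)\to\sExt^1(\cK,\cO)\to0.
$$
So $\lambda(\cG_\bA)<k$ as soon as $\partial\neq0$.

If $\partial=0$, the inclusion $\cK\to\cO$ extends to $\cG_\bA$ near $o$. This means that there is a row vector $\mathbf g$ of functions near $o$ with
$$
(\mathbf f_1,\dots,\mathbf f_m)\mathbf H+\mathbf gA''=0.
$$
The matrix $A''$ vanishes at $o$ because it is minimal. Evaluating the first component at $o$ now contradicts \eqref{Choice}.
\end{proof}

The sheaf $\cG_\bA$ is semistable because it is trivial on a line. It is not stable because $\cK$ has degree zero. Part (2) follows.

\subsection{Proof of Part (3): the general lift}

Now let $A$ be the minimal presentation, ordered so that $a_1\leq\dots\leq a_{n+r}$ and $b_1\leq\dots\leq b_n$. Put
$$
N_j=\#\{i:a_i<b_j\}.
$$
The sequence $N_j$ is nondecreasing. In $A$, and in any lift of $A$, the first $j$ columns vanish below row $N_j$.

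\begin{lem}\label{Staircase}
We have $N_j\geq j+1$ for all $j$. If $N_j=j+1$ for some $j$, then $\cF$ has a gap.
\end{lem}

\begin{proof}
Let $A_1$ be the upper left $N_j\times j$ block of $A$. It is injective at every point of $\PP^1$, so $N_j\geq j$. If it were square, its determinant would be a form of positive degree with no zero on $\PP^1$. Hence $N_j\geq j+1$.

Suppose $N_j=j+1$. By the Hilbert--Burch theorem, $\coker A_1\cong L(-d)$ for some integer $d$ and some proper homogeneous ideal $L\subset S$ of finite colength. The first $j+1$ generators of $\gr F$ define a map $L(-d)\to\gr F\subset S^r$. Since $\Hom(L,S)=S$, this map is multiplication by a nonzero vector $v\in S^r$ of degree $d$. It is onto $\gr F$ in degrees less than $b_j$, because the other generators have degree at least $b_j$.

By \eqref{Socle}, the top degree of $S/L$ is $b_j-d-2$. So $m=b_j-d-1$ satisfies $m\geq1$ and $L_m=S_m$. We obtain $(\gr F)_{d+m}=S_mv$ and $(\gr F)_d=L_0v=0$. In particular $v\notin\gr F$.
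\end{proof}

The next proof is a Bertini argument for staircase matrices, of the kind found in \cite{Chang} and \cite{BS}.

\begin{prop}\label{General}
For a general lift $\bA$ of $A$, we have $\lambda(\cG_\bA)<k$, and the stalk of $\cG_\bA$ at each singular point $q$ is isomorphic to $\cO_q^{\oplus(r-1)}\oplus\fm_q$. If $\cF$ has no gap, then $\cG_\bA$ is locally free.
\end{prop}

\begin{proof}
The lifts of $A$ form an affine space $\mathbb L$. The cokernels of the transposed matrices form a coherent sheaf on $\mathbb L\times\PP^2$ whose support is finite over $\mathbb L$. Its fiber over $\bA$ is $\sExt^1(\cG_\bA,\cO)$, so $\lambda(\cG_\bA)$ is upper semicontinuous. By Proposition \ref{Strict} and Lemma \ref{LiftProperties}, it is less than $k$ at some point of $\mathbb L$, and hence at a general point.

Let $\mathbb M$ be the space of constant $(n+r)\times n$ matrices whose $j$-th column vanishes below row $N_j$, for every $j$. For each $q\in\CC^2=\PP^2\setminus\PP^1$, evaluation at $q$ is a surjective affine map $\mathbb L\to\mathbb M$, since we may add any multiple of $Z^{b_j-a_i}$ to an entry with $a_i<b_j$. So evaluation $\mathbb L\times\CC^2\to\mathbb M$ is a submersion. For general $\bA$, the map $\bA:\CC^2\to\mathbb M$ therefore misses any given subvariety of codimension at least three, and is transverse to any given smooth locally closed subvariety.

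The non-injective matrices in $\mathbb M$ form the union of the sets $\Sigma_j$ on which the first $j-1$ columns are independent and the $j$-th column lies in their span. Each $\Sigma_j$ is a vector bundle over an open subset of the space of the other columns. So it is smooth and irreducible, of codimension $N_j-j+1$. A general $\bA$ thus misses $\Sigma_j$ unless $N_j=j+1$. By Lemma \ref{Staircase}, this proves the last assertion.

Suppose $N_j=j+1$, and write the matrices in $\mathbb M$ in block form
$$
\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix}
$$
with $M_1$ of size $(j+1)\times j$. For every $l>j$, the entry in position $(l+1,l)$ is unconstrained on $\Sigma_j$, because $N_l\geq l+1$. So $M_2$ is injective on a dense open subset of $\Sigma_j$, whose complement in $\Sigma_j$ has codimension at least three in $\mathbb M$.

Now let $\bA$ be general, with blocks $\bA_1,\bA_2$, and suppose $\bA(q)\in\Sigma_j$. Then $\coker\bA_2$ is free of rank $r-1$ near $q$, so
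$$
\cG_\bA\cong\cO^{\oplus(r-1)}\oplus\coker\bA_1
$$
near $q$. The quotient of $\cO^{\oplus(j+1)}$ by the first $j-1$ columns of $\bA_1$ is free of rank two. In this quotient, the two components of the $j$-th column are the pull-backs of local equations of $\Sigma_j$. By transversality they generate $\fm_q$. Hence the stalk of $\coker\bA_1$ at $q$ is isomorphic to $\fm_q$.
\end{proof}

It remains to treat the case where $\cO$ is a summand of $\cF$. Then $\gr F$ contains a nonzero constant vector $e$. If $(\gr F)_{\deg v+m}=S_mv$, then $S_{\deg v+m}\,e\subset S_mv$. This forces $\deg v=0$ and $v\in\CC e\subset\gr F$. So $\cF$ has no gap, and the general $\cG_\bA$ is locally free. Also $a_1=0$, so $\cG_\bA$ has a nonzero section and is strictly semistable. The proof of Theorem \ref{Main} is complete.

\begin{rmk}
There is also no gap when the lowest nonzero graded piece of $\gr F$ generates a module of rank at least two, since every nonzero graded piece then does. This covers, for example, $\cI_1\oplus\cI_2$ for any two ideals of the same order.
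\end{rmk}

\section{Bubbling with weights}\label{Weights}

In this section we prove Theorem \ref{Weighted}. We treat a dense set of singularities by an explicit formula, and reach the others by compactness.

\subsection{Framed sheaves}
We recall the ADHM description of framed sheaves (\cite{Donaldson}, \cite[Chapters 2 and 3]{Nakajima}). Let $V$ be a vector space of dimension $k$, and let $W=\CC^r$ with its standard basis $e_1,\dots,e_r$. A \emph{datum} $\xi=(T_1,T_2,I,J)$ consists of $T_1,T_2\in\End V$, $I:W\to V$ and $J:V\to W$ with
$$
[T_1,T_2]+IJ=0.
$$
It defines a complex $\cC(\xi)$ on $\PP^2$,
$$
V\otimes\cO(-1)\xrightarrow{\ \sigma\ }(V\oplus V\oplus W)\otimes\cO\xrightarrow{\ \sigma'\ }V\otimes\cO(1),
$$
where
$$
\sigma=\begin{pmatrix}ZT_1-X\\ZT_2-Y\\ZJ\end{pmatrix},\qquad
\sigma'=\begin{pmatrix}Y-ZT_2,& ZT_1-X,& ZI\end{pmatrix}.
$$
A datum is \emph{stable} if $I(W)$ generates $V$ under $T_1,T_2$. The stable data form a principal $GL(V)$-bundle over a smooth quasi-projective variety $M$. For stable $\xi$, the map $\sigma'$ is surjective, and the middle cohomology $\cG(\xi)$ is a torsion free sheaf of rank $r$ with $c_2=k$, trivial on $\PP^1$. The map $\sigma$ is injective on all fibers exactly when $\ker J$ contains no common eigenvector of $T_1$ and $T_2$. This is an open condition, and it makes $\cG(\xi)$ locally free.

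Let $\Quot$ be the punctual Quot scheme of submodules $F\subset R_0^r$ of colength $k$. It is irreducible, by a theorem of Ellingsrud--Lehn and Baranovsky (\cite{EL, Baranovsky}). There is a morphism $\Quot\to M$, $F\mapsto\xi_F$, where $V\cong R_0^r/F$, the operators $T_1,T_2$ are multiplication by $x,y$, the map $I$ is the natural one, and $J=0$. The stalk of $\cG(\xi_F)$ at $[0,0,1]$ is $F$.

The group $\CC^*$ acts on $M$ by $t\xi=(tT_1,tT_2,tI,tJ)$. This action commutes with that of the compact group $U=SU(2)\times U(r)$, which acts linearly on the pair $(T_1,T_2)$ and on $W$. An element of $U$ changes $\cG(\xi)$ only by a linear change of $X,Y$.

Take $V=\CC[\tau]/(\tau^k)$, and let $\rho:V\to\CC$ be the coefficient of $\tau^{k-1}$. We identify a polynomial with the operator of multiplication by it. Define a stable datum $\eta=(\tau,0,I_*,J_*)$ by
$$
I_*(e_1)=1,\qquad I_*(e_a)=0\ \ (a\geq2),\qquad J_*(f)=\rho(f)e_2.
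$$
The eigenvectors of $\tau$ are the multiples of $\tau^{k-1}$, so $\cG(\eta)$ is locally free. The vectors $e_3,\dots,e_r$ split off, and we define $\cG_k$ to be the remaining summand:
$$
\cG(\eta)=\cG_k\oplus\cO_{\PP^2}^{\oplus(r-2)}.
$$
The vector $e_2$ spans a subcomplex of the complex defining $\cG_k$, and the quotient complex defines the ideal sheaf $(X^k,Y)$. So $\cG_k$ is an extension of this ideal sheaf by $\cO_{\PP^2}$.

\subsection{Proof of Theorem \ref{Weighted}: a common bubble}
Let $\Gamma\subset M\times M\times\CC$ be the closure of
$$
\Gamma^\circ=\{(\zeta,t\zeta,t):\zeta\in M,\ t\in\CC^*\}.
$$
The Zariski closure and the classical closure agree, and $\Gamma^\circ=\Gamma\cap(t\neq0)$.

\begin{lem}\label{Closure}
For every $F\in\Quot$ there is an $\eta'\in U\eta$ with $(\eta',\xi_F,0)\in\Gamma$.
\end{lem}

\begin{proof}
The set of $F$ with this property is $U$-invariant. It is closed in the classical topology, because $U\eta$ is compact. Since $\Quot$ is irreducible, it suffices to treat the nonempty Zariski open set where $T_1^{k-1}\neq0$.

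There $T_1$ is a regular nilpotent and $T_2$ is a polynomial in $T_1$ without constant term, say $T_2=cT_1+\cdots$. After replacing $(T_1,T_2)$ by
$$
(1+|c|^2)^{-1/2}(T_1+\bar cT_2,\ T_2-cT_1),
$$
we may assume $c=0$. Since $T_1V$ has codimension one, we may use $U(r)$ to arrange $I(e_a)\in T_1V$ for $a\geq2$. By stability, $I(e_1)$ is then a cyclic vector. Thus we may assume
$$
\xi_F=(\tau,\phi(\tau),I,0),\qquad I(e_1)=1,\qquad I(e_a)=u_a(\tau)\ \ (a\geq 2),
$$
with $\phi\in(\tau^2)$ and $u_a\in(\tau)$.

Write $u=u_2=\sum_{m\geq1}c_m\tau^m$, and define
$$
\Pi(f)=\rho(f)\cdot1,\qquad P=\sum_{m\geq 1}c_m\sum_{a+b=m-1}\tau^a\,\Pi\,\tau^b,\qquad J_0(f)=\rho(f)e_2-\rho(uf)e_1.
$$
Then $[\tau,P]=u\Pi-\Pi u=IJ_0$. Hence
$$
\xi_t=(\tau,\ \phi(\tau)-t^{k+1}P,\ I,\ t^{k+1}J_0)
$$
is a stable datum for every $t$, and $\xi_0=\xi_F$.

For $t\neq0$, define $h_t\in GL(V)$ by $h_t(f)=tf(t\tau)$. Then
$$
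h_t\tau h_t^{-1}=t\tau,\qquad h_t\Pi h_t^{-1}=t^{1-k}\Pi,\qquad \rho h_t^{-1}=t^{-k}\rho.
$$
So $h_t$ carries $t^{-1}\xi_t$ to the datum $(\tau,T_2',I',J')$ with
$$
\begin{aligned}
T_2'&=t^{-1}\phi(t\tau)-\sum_{m\geq 1}c_mt^m\sum_{a+b=m-1}\tau^a\,\Pi\,\tau^b,\\
I'(e_1)&=1,\qquad I'(e_a)=u_a(t\tau)\ \ (a\geq2),\\
J'(f)&=\rho(f)e_2-\rho\big(u(t\tau)f\big)e_1.
\end{aligned}
$$
This tends to $\eta$ as $t\to0$. Thus $(\eta,\xi_F,0)$ is the limit of the points $(t^{-1}\xi_t,\xi_t,t)\in\Gamma^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weighted}]
By Proposition \ref{Connect}, it suffices to construct one family forming $\cF$ with the required extension. Take $\eta'$ as in Lemma \ref{Closure}. The point $(\eta',\xi_F,0)$ lies on an irreducible curve in $\Gamma$ which meets $\Gamma^\circ$. On the normalization of this curve, choose a local coordinate $z$ with $t=z^w$. Lifting from $M$, we get holomorphic families of stable data $\eta(z)$ and $\xi(z)$, with $\eta(0)=\eta'$ and $\xi(0)=\xi_F$. For small $z\neq0$, there is a $g(z)\in GL(V)$ carrying $\xi(z)$ to $z^w\eta(z)$.

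The map $g$ extends holomorphically to $z=0$, with values in $\End V$. Indeed, by the stability of $\xi(0)$, certain vectors of the form $T_{i_1}\cdots T_{i_m}I(e_a)$ built from $\xi(z)$ are a basis of $V$ for all small $z$. The map $g(z)$ sends them to the corresponding vectors built from $z^w\eta(z)$, which are holomorphic in $z$.

Let $\cE$ be the middle cohomology on $B$ of the complex $\cC(\xi(z))$ with $(X,Y,Z)=(x,y,1)$. Here $\sigma'$ is surjective, so its kernel is a vector bundle. The map $\sigma$ is injective at the points with $z\neq0$, because the eigenvector condition holds for $\eta(z)$, and hence for $\xi(z)$. It is injective at the points of $B_0\setminus\{0\}$, because the operators of $\xi_F$ are nilpotent. So $\cE$ is reflexive, and $\cE|_{B_0}\cong\cF$.

Let $\widehat\cE$ be the middle cohomology of $\cC(\eta(z))$ on $\widehat B_w\subset B\times\PP^2$. In this complex $\sigma$ is injective and $\sigma'$ is surjective on every fiber. So $\widehat\cE$ is locally free, and $\widehat\cE|_{\PP^2}=\cG(\eta')$.

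It remains to identify $\widehat\cE$ with $\cE$ over $B\setminus\{0\}$. There we can trivialize $\cO(1)$ so that $(X,Y,Z)=(x,y,z^w)$. The complex defining $\widehat\cE$ then becomes $\cC(z^w\eta(z))$ evaluated at $(x,y,1)$. Thus $g(z)$ and the identity of $W$ give a map of complexes, and hence a map of vector bundles $\cE\to\widehat\cE$ over $B\setminus\{0\}$. It is an isomorphism where $z\neq0$. At a point of $B_0\setminus\{0\}$, both data have $J=0$ and commuting nilpotent operators. So both complexes contain an exact Koszul subcomplex $V\to V\oplus V\to V$ with quotient $W$, and the map on cohomology is the identity of $W$. Hence $\cE\cong\widehat\cE$ over $B\setminus\{0\}$.
\end{proof}

\section{More examples}\label{Examples}

In this section we prove Theorem \ref{Obstruction} and illustrate the constructions above. We write $\cE(f,g,h)$ for the cokernel of the map $\cO_B\to\cO_B^{\oplus3}$ with components $f,g,h$.

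\subsection{Families which stay barren}
Suppose $\cE$ forms $\cO\oplus(x,y^2)$. A minimal resolution of $E$ reduces modulo $z$ to one of $F$. So $\cE\cong\cE(f,g,h)$, where $f,g,h$ minimally generate an ideal $\fa$ of finite colength with
$$
\fa+(z)=(x,y^2,z),\qquad\Ext^1_R(E,R)\cong R/\fa.
$$
Any other three generators of $\fa$ give an isomorphic family.

Call $\cE$ \emph{odd} if $z\in\fa+\fn^2$ and $l=\dim R/\fa$ is odd. In this case $\fa+\fn^2=(x,z)+\fn^2$, so $R/\fa=\CC[y]/(y^l)$ with $l\geq3$. In this ring, $z$ generates the ideal $(y^2)$, which also contains $x$. The family $\cE(x,y^2-z,yz)$ is odd, with $l=3$. Theorem \ref{Obstruction} therefore follows from the next two lemmas.

\begin{lem}
An odd family is barren.
\end{lem}

\begin{proof}
We can write $\fa=(x-\phi(y),z-\psi(y),y^l)$ with $\phi,\psi\in(y^2)$. Apply Lemma \ref{Matrix} to these generators, with $b_1=2$ and $(a_1,a_2,a_3)=(1,1,0)$. Since $l\geq3$, the column $\underline\Phi$ has entries $X,Z,0$. We get an extension with
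$$
\widehat\cE|_{\PP^2}\cong\cI_q\oplus\cO_{\PP^2},\qquad q=[0,1,0].
$$
This restriction is semistable of degree zero. By Lemma \ref{Unique}, no other extension can be trivial on $\PP^1$. This one is not trivial on $\PP^1$ either, because $q\in\PP^1$.
\end{proof}

\begin{lem}
Let $\cE'$ be an elementary modification of an odd family $\cE$. If $\cE'$ forms $\cO\oplus(x,y^2)$, then it is odd.
\end{lem}

\begin{proof}
Put $Q=E/E'$ and $K=E'/zE$. If $Q$ has rank zero or two, then $E'\cong E$. So we assume that $Q$ and $K$ have rank one. Let $\fa'$ and $l'$ be the ideal and the colength attached to $E'$. The inclusion $E'\to E$ and the map $z:E\to E'$ induce maps on $\Ext^1_R(-,R)$,
$$
R/\fa\xrightarrow{\ \gamma\ }R/\fa',\qquad R/\fa'\xrightarrow{\ \gamma'\ }R/\fa,
$$
given by multiplication by elements $\gamma,\gamma'\in R$ with $\gamma\gamma'-z\in\fa\cap\fa'$. Let $e$ and $e'$ be the orders of $\gamma$ and $\gamma'$ in $R/\fa=\CC[y]/(y^l)$. Then $e+e'=2$. The cokernel of $\gamma'$ has length $e'$. The ideals $\fa+(\gamma)$ and $\fa'+(\gamma)$ both contain $z$, so they are equal, and the cokernel of $\gamma$ has length $e$.

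We first check that $l'$ is odd. We have $\Ext^1_R(Q,R)\cong\Hom_{R_0}(Q,R_0)\cong R_0$ and $\Ext^2_R(Q,R)\cong\Ext^1_{R_0}(Q,R_0)$. So dualizing $0\to E'\to E\to Q\to0$ gives
$$
0\to E'^*/E^*\to R_0\to R/\fa\xrightarrow{\ \gamma\ }R/\fa'\to\Ext^1_{R_0}(Q,R_0)\to0.
$$
Hence $\lambda(Q)=e$. The same argument for $zE\subset E'$ gives $\lambda(K)=e'$. As the rank is two and $\det E'=z\det E$, a trivialization of $\det E$ identifies $E^*$ with $E$ and $E'^*$ with $z^{-1}E'$. Thus $E'^*/E^*\cong K$. It has finite colength in $R_0$, so the kernel of $\gamma$ has length $\lambda(K)$. We conclude that $l'-l=e-e'$, which is even.

Next we check that $z\in\fa'+\fn^2$. If $e=e'=1$, this follows from $\gamma\gamma'-z\in\fa'$. If $e=0$, then $\gamma$ is a unit, so $\fa\subset\fa'$ and the claim follows. If $e'=0$, then $\gamma'$ is a unit, so $\fa'\subset\fa\subset\fa'+(z)$ and
$$
\fa=\fa'+(\fa\cap(z)).
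$$
Since $z\notin\fa$, we have $\fa\cap(z)\subset\fn^2$. Therefore $z\in\fa+\fn^2=\fa'+\fn^2$.
\end{proof}

\begin{rmk}\label{Tangent}
Modifying $\cE(x,y^2-z,yz)$ repeatedly along the evident summand $\cO$ gives the families $\cE(x,y^2-z,yz^m)$. The section which spans this summand vanishes on the curve $x=0$, $z=y^2$, which is tangent to $B_0$. The strict transform of this curve meets the nearby fibers twice, but meets $\PP^2$ only once, at a point of $\PP^1$. So the inequality in \cite[Lemma 3.8]{Chen25} fails for these families. The reason is that the fiber of $\widehat B$ over $z=0$ contains the strict transform of $B_0$ as well as $\PP^2$.
\end{rmk}

\subsection{Some fertile families}

\begin{exam}
If $(f,g,z)$ has finite colength, then $\cE(f,g,h)$ and $\cE(f,g,zh)$ are elementary modifications of each other. So the following five steps lead from the family of Theorem \ref{Obstruction} to a fertile family with the same singularity:
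$$
\begin{aligned}
\cE(x,y^2-z,yz)&\rightsquigarrow\cE(x,y^2-z,y)\cong\cE(x,y,z)\\
&\rightsquigarrow\cE(x,y,1)\cong\cE(x,y^2,1)\\
&\rightsquigarrow\cE(x,y^2,z)\rightsquigarrow\cE(x,y^2,z^2)\rightsquigarrow\cE(x,y^2,z^3).
\end{aligned}
$$
The multiplicities along the way are $2,1,0,2,2,2$.
\end{exam}

\begin{exam}
The cokernel of $(x^3,y^3,x^2+y^2)$ on $B_0$ appears on a bubble in \cite[Example 5.3]{Chen25}, and it is not of the type $\cO\oplus\cI$. It has multiplicity five and is formed by $\cE(x^3,y^3,x^2+y^2+z^2)$. By Lemma \ref{Matrix}, this family has an extension whose restriction $\cG$ to $\PP^2$ is given by
$$
0\to\cO(-4)\xrightarrow{\begin{pmatrix}X^3\\Y^3\\X^2+Y^2+Z^2\end{pmatrix}}\cO(-1)^{\oplus2}\oplus\cO(-2)\to\cG\to0.
$$
The three forms have no common zero, so $\cG$ is locally free, with $c_1=0$ and $c_2=5$. It is trivial on $\PP^1$ because $X^3,Y^3,X^2+Y^2$ have no relation of degree three. So the family is fertile with a locally free bubble.
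\end{exam}

\begin{exam}
The singularity $\fm\oplus\fm^2$ has a gap, with $v=(1,0)$ and $m=1$. In any lift of its minimal presentation, the first column has just two nonzero entries, and these are linear forms. They have a common zero, so no $\cG_\bA$ is locally free. Theorem \ref{Weighted} still gives a locally free bubble for some weight.
\end{exam}

The last example limits only the construction of Section \ref{Lifts}, and it leaves the following open.

\begin{prob}\label{Question}
Is every singularity of rank at least two formed by a fertile family whose bubble on the ordinary blow-up is locally free?
\end{prob}

\end{document}
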